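\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title[Slope unstable weak del Pezzo surfaces]
{On Slope Unstable Weak del Pezzo Surfaces\\ and the Hodge Index Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

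\begin{abstract}
Chen and Lai classified the weak del Pezzo surfaces whose tangent bundle is not
$(-K)$-slope stable, using the foliated minimal model program, the
classification of foliated surface singularities, and toric geometry. We give a
short proof of their theorem that quotes only textbook results on surfaces. The
leaves of a destabilizing subsheaf through an anticanonical elliptic curve form
a ruled surface. The Hodge index theorem on that surface forces the leaves to be
the fibers of a conic bundle, and a count of blowups then gives the
classification.
\end{abstract}

\maketitle

\section{Introduction}
All varieties are defined over $\bC$.

Let $X$ be a weak del Pezzo surface, that is, a projective surface with $-K_X$
nef and big. The slope of a nonzero torsion-free sheaf $\cE$ on $X$ is
\[
\mu(\cE):=\frac{c_1(\cE)\cdot(-K_X)}{\rank(\cE)},
\qquad\text{so that}\qquad \mu(T_X)=\frac{K_X^2}{2}.
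\]
A rank one subsheaf $\cF\subseteq T_X$ is \emph{destabilizing} if
$\mu(\cF)\geq\mu(T_X)$. As in \cite{CL}, we call $T_X$ \emph{$(-K_X)$-slope
unstable} if such a subsheaf exists, so ``unstable'' means ``not stable''. Since
$-K_X$ is nef, the saturation of a destabilizing subsheaf is destabilizing.

Peternell \cite[Conjecture 3.21]{Pet} conjectured that instability of the
tangent bundle of a Fano manifold is always caused by an extremal contraction.
This is true for surfaces by Fahlaoui \cite{Fah} and for threefolds by Steffens
\cite{Ste}, and false in general by Kanemitsu \cite{Kan}. Chen and Lai \cite{CL}
extended Fahlaoui's result to a classification of unstable weak del Pezzo
surfaces. The purpose of this paper is to give a simpler proof of their theorem.

The statement involves the following construction from \cite{CL}.

\begin{definition}
Let $x$ be a point on a nonsingular fiber of a fibred surface. The
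{\bf $2$-blowup} with center $x$ is the blowup of $x$ followed by the blowup of
the node of the resulting fiber.
\end{definition}

\begin{example}\label{eg:Xns}
Let $n\in\{0,1,2\}$ and $s\in\{0,1,2,3\}$. Choose $s$ points on distinct fibers
of the Hirzebruch surface $\bF_n\to\bP^1$, none of them on a $(-2)$-curve. We
write $X_{n,s}$ for any surface obtained by the $2$-blowups at such points; in
particular $X_{n,0}=\bF_n$. Its \emph{canonical fibration} is the composition
$X_{n,s}\to\bF_n\to\bP^1$.
\end{example}

\begin{theorem}[Chen--Lai]\label{thm:main}
Let $X$ be a nonsingular weak del Pezzo surface with $(-K_X)$-slope unstable
tangent bundle, and let $\cF\subseteq T_X$ be any saturated destabilizing
subsheaf. Then there is an isomorphism $X\cong X_{n,s}$, with $n\in\{0,1,2\}$
and $s\in\{0,1,2,3\}$, under which $\cF$ is induced by the canonical fibration.
Moreover, $\mu(\cF)=\mu(T_X)=4-s$.
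\end{theorem}

As observed in \cite{CL}, the singular case and Fahlaoui's theorem follow.

\begin{corollary}\label{cor:can}
Let $X$ be a weak del Pezzo surface with canonical singularities. Then $T_X$ is
$(-K_X)$-slope semistable. If $\cF\subseteq T_X$ is saturated and destabilizing,
then the minimal resolution of $X$ is some $X_{n,s}$, and $\cF$ comes from the
canonical fibration. If in addition $X$ is nonsingular and $-K_X$ is ample, then
$X$ is $\bF_0$ or $\bF_1$.
\end{corollary}

\subsection{Sketch of the proof of Theorem \ref{thm:main}}
Take a general elliptic curve $C\in|-K_X|$ and attach to each point of $C$ the
leaf of $\cF$ through it. This produces a projective surface $S\to C$ with a
generically finite map $q:S\to X$ and a section of self-intersection
$\mu(\cF)>0$. Such a surface is ruled, so the general leaf is a rational curve,
of some anticanonical degree $e\geq2$.

If $e=2$, the general leaves are fibers of a morphism $X\to\bP^1$, and
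$\mu(\cF)$ can be read off from the singular fibers. To exclude $e\geq3$, note
that a general leaf meets $C$ in $e$ points and hence occurs $e$ times in $S$.
Thus $e\leq\deg q$, whereas the Hodge index theorem gives
$\deg q\leq K_X^2/\mu(\cF)\leq2$.

\subsection{Further discussion}
The hard part of \cite{CL} is to exclude a pencil of leaves with a base point,
which is our case $e\geq3$. It is done there with a $K_\cF$-minimal model
program, Property $(*)$ modifications, the classification of log canonical
foliated surface singularities, the complexity criterion for toric pairs, and a
case analysis of Gorenstein toric del Pezzo surfaces. The two inequalities for
$\deg q$ replace all of these. We also quote no theorem on the algebraicity or
rationality of leaves.

Several ideas are borrowed. The surface $S$ and the dimension count that makes
it algebraic are due to Bogomolov--McQuillan \cite{BM} and Bost \cite{Bos}; see
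also \cite{KST}. Choosing $C$ elliptic lets us deduce the rationality of the
leaves directly from Enriques' theorem. The upper bound for the degree of a map
by the Hodge index theorem is Nori's \cite[proof of Lemma 5.1]{Nor}; see also
\cite[Proposition 1.1.1]{BC}. Proposition \ref{prop:count} is a fiberwise form
of the count in \cite[Section 4]{CL}.

Apart from \cite{CL}, the closest work is that of H.~Liu
\cite[Proposition 3.1 and Remark 3.2]{Liu}, which extends
\cite[Proposition 3.8]{LL}. It implies that $-K_X+3K_\cF$ is pseudo-effective
for a foliation by rational curves on a weak Fano manifold whose family of
leaves has a horizontal exceptional divisor. So the bound
$\mu(\cF)\leq K_X^2/3$ that we obtain for $e\geq3$ can also be derived from
\cite{Liu}. That argument works in every dimension, but it rests on Druel's
pseudo-effectivity theorem for foliations \cite[Proposition 4.1]{Dru}, which is
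not needed here.

\subsubsection*{Structure of the paper}
Section \ref{sec:pre} lists the standard facts we use, and Section
\ref{sec:graph} constructs $S$. The cases $e=2$ and $e\geq3$ are treated in
Sections \ref{sec:class} and \ref{sec:nonexist}, respectively.

\section{Preliminaries}\label{sec:pre}

\subsection{Foliations}\label{subsec:fol}
By a \emph{foliation} on a nonsingular projective surface $X$ we mean a
saturated rank one subsheaf $\cF\subseteq T_X$. It is a line bundle, and it is a
subbundle of $T_X$ outside a finite set $\Sing(\cF)$. The foliation
\emph{induced} by a fibration $f:X\to\bP^1$ is $\ker(df)$.

Near a point $x\notin\Sing(\cF)$ there is a holomorphic submersion $y$ to $\bC$
with $\cF=\ker(dy)$. The germ of $\{y=y(x)\}$ is the \emph{local leaf} at $x$.
An irreducible curve is \emph{invariant} if it is generically tangent to $\cF$.
Since $y$ is constant on its branches, the germ of an invariant curve at any of
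its points outside $\Sing(\cF)$ is the local leaf. Hence, outside $\Sing(\cF)$,
invariant curves are nonsingular and pairwise disjoint.

\subsection{Surfaces}
Let $Y$ be a nonsingular projective surface.
\begin{enumerate}[(A)]
\item (Hodge index theorem, \cite[V, Theorem 1.9]{Har}.) If $D_1,D_2$ are
divisors on $Y$ and $D_1^2>0$, then $D_1^2\,D_2^2\leq(D_1\cdot D_2)^2$.
\item (Enriques' theorem, \cite[Chapter VI]{Bea}.) If $|mK_Y|=\emptyset$ for all
$m\geq1$, then $Y$ is birational to the product of a curve and $\bP^1$.
\item (\cite[V, Proposition 4.3]{BHPV}.) If $Y$ is rational and $F\subseteq Y$
is a nonsingular rational curve with $F^2=0$, then $|F|$ is a base point free
pencil. The morphism it defines is a sequence of blowups $Y\to\bF_n$ followed by
a ruling $\bF_n\to\bP^1$.
\item (\cite[Section 8.1 and Theorem 8.3.2]{Dol}, with Bertini's theorem.) If
$Y$ is weak del Pezzo, then $Y$ is rational and a general member of $|-K_Y|$ is
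a nonsingular elliptic curve. If moreover $K_Y^2\geq2$, then $|-K_Y|$ is base
point free.
\end{enumerate}

\section{A ruled surface over an anticanonical curve}\label{sec:graph}
From now on, $X$ is a nonsingular weak del Pezzo surface, $\cF$ is a foliation
on $X$ of positive slope, and $C\in|-K_X|$ is general. Put
\[
d:=K_X^2=C^2,\qquad \ell:=\mu(\cF)=\deg(\cF|_C)\geq1.
\]

\begin{lemma}\label{lem:C}
The elliptic curve $C$ avoids $\Sing(\cF)$ and is tangent to $\cF$ at only
finitely many points.
\end{lemma}
\begin{proof}
As $\ell>0=\deg T_C$, the nonzero map $\cF|_C\to T_X|_C$ does not factor through
$T_C$. So the induced map $\cF|_C\to N_{C/X}$ is nonzero and has $d-\ell$ zeros,
counted with multiplicity. These are the points of $C$ where $\cF$ is singular
or tangent to $C$. If $d=1$, there are none. If $d\geq2$, then $C$ avoids the
finite set $\Sing(\cF)$ by (D).
\end{proof}

Let $\Delta:=\{(c,c):c\in C\}\subseteq C\times X$. Near each point of $\Delta$,
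the equation $y(c)=y(x)$ in $(c,x)\in C\times X$, with $y$ as in Subsection
\ref{subsec:fol}, defines a germ of a nonsingular surface that does not depend
on the choice of $y$. These germs glue to a connected, locally closed complex
submanifold $\Sigma\subseteq C\times X$ of dimension two containing $\Delta$.
The projection $\Sigma\to C$ is a submersion with section $\Delta$, and the germ
of its fiber at $(c,c)$ is the local leaf at $c$. Hence
\begin{equation}\label{eq:normal}
N_{\Delta/\Sigma}\cong\cF|_C.
\end{equation}
Let $Z\subseteq C\times X$ be the Zariski closure of $\Sigma$. It is irreducible
because $\Sigma$ is a connected manifold.

\begin{lemma}[cf. \cite{BM,Bos}]\label{lem:alg}
The variety $Z$ is a surface.
\end{lemma}
\begin{proof}
Let $A$ be an ample line bundle on $Z$ and $a:=\deg(A|_\Delta)$. A nonzero
section of $A^m$ does not vanish identically on $\Sigma$, so its restriction to
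$\Sigma$ vanishes to some finite order $k$ along $\Delta$. Filter $H^0(Z,A^m)$
by this order. By \eqref{eq:normal}, the $k$-th graded piece embeds in the space
of sections of $A^m|_\Delta\otimes(\cF|_C)^{-k}$, a line bundle of degree
$ma-k\ell$ on $C$. This space has dimension at most $ma+1$, and it is zero for
$k>ma$. Thus $h^0(Z,A^m)\leq(ma+1)^2$ for all $m\geq1$, and $\dim Z\leq2$.
\end{proof}

Let $S$ be the minimal resolution of the normalization of $Z$, with its two
projections
\[
\xymatrix{S\ar[r]^q\ar[d]_p & X\\ C. & }
\]
By Lemma \ref{lem:alg}, $\Sigma$ is at each of its points a nonsingular analytic
branch of $Z$, so it lifts isomorphically to an open subset of $S$. We may
therefore view $\Delta$ as a section of $p$, and
\begin{equation}\label{eq:Delta}
\Delta^2=\ell,\qquad q_*\Delta=C.
\end{equation}

Since $p$ has a section, its general fiber $\Phi=\Phi_c$ is connected as well as
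nonsingular. As $S\to Z$ is birational, $q$ maps $\Phi_c$ birationally onto a
curve $F_c\subseteq X$. This curve contains the local leaf at $c$, so it is
invariant, and it differs from $C$ by Lemma \ref{lem:C}. The irreducible variety
$q(S)$ contains both $C$ and $F_c$, so $q$ is surjective and generically finite.
Write $K_S=q^*K_X+R$, where $R\geq0$ is the divisor of the Jacobian of $q$, and
set
\[
e:=-K_X\cdot F_c=q^*C\cdot\Phi.
\]

\begin{proposition}\label{prop:ruled}
We have $\Phi\cong\bP^1$ and $e=2+R\cdot\Phi\geq2$.
\end{proposition}
\begin{proof}
By \eqref{eq:Delta}, the elliptic curve $\Delta$ is nef, and adjunction gives
$K_S\cdot\Delta=-\ell<0$. Hence $|mK_S|=\emptyset$ for all $m\geq1$. By (B), a
rational curve passes through a general point of $S$. It cannot dominate the
elliptic curve $C$, so it is a general fiber of $p$. Therefore $\Phi\cong\bP^1$
and $-2=K_S\cdot\Phi=-e+R\cdot\Phi$. Finally, $R\cdot\Phi\geq0$ as $\Phi$ is
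nef.
\end{proof}

\section{\texorpdfstring{$e=2$}{e=2}: The classification}\label{sec:class}

\begin{lemma}\label{lem:fib}
If $e=2$, then $\cF$ is induced by a fibration $f:X\to\bF_n\to\bP^1$, where the
first map is a sequence of blowups and the second is a ruling.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:ruled}, $R\cdot\Phi=0$, so $R$ is supported on finitely
many fibers of $p$. The same holds for $q^{-1}(\Sing(\cF))$, because $q$ is
\'etale outside $R$. Hence a general $F_c$ avoids $\Sing(\cF)$. It is then a
nonsingular rational curve, disjoint from all other invariant curves.

The curves $F_c=q_*\Phi_c$ cover a dense subset of $X$. They are algebraically
equivalent, hence linearly equivalent as $X$ is rational. So $F_c^2=0$, and by
(C) they are fibers of a morphism $f$ of the stated form. The map
$df:\cF\to f^*T_{\bP^1}$ vanishes along all these curves, so it is zero. Since
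$\cF$ is saturated, $\cF=\ker(df)$.
\end{proof}

\begin{proposition}\label{prop:count}
Suppose that $\cF$ is induced by a fibration $f$ as in Lemma \ref{lem:fib}. Then
$\mu(\cF)\leq\mu(T_X)$. Equality holds if and only if $f$ is the canonical
fibration of a surface $X_{n,s}$ of Example \ref{eg:Xns}, and then both slopes
equal $4-s$.
\end{proposition}
\begin{proof}
{\bf Step 1.} \emph{A formula for the slope.}

For $t\in\bP^1$, write $f^*(t)=\sum_D m_DD$ with $D$ prime. Let $k_t$ be the
number of blowups of $X\to\bF_n$ lying over $t$, and put
\[
B_t:=\sum_D(m_D-1)D,\qquad b_t:=-K_X\cdot B_t.
\]
The divisorial part of the zero scheme of $df:T_X\to f^*T_{\bP^1}$ is
$\sum_tB_t$. Thus $c_1(T_X/\cF)=2F-\sum_tB_t$, where $F$ is a fiber. As
$-K_X\cdot F=2$, we get $\ell=d-4+\sum_tb_t$. Together with $d=8-\sum_tk_t$,
this gives
\begin{equation}\label{eq:count}
2\ell-d=\sum_t(2b_t-k_t).
\end{equation}

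{\bf Step 2.} \emph{We have $2b_t\leq k_t$, with equality exactly when $k_t=0$
or the blowups over $t$ form a single $2$-blowup.}

The integers $-K_X\cdot D$ are non-negative and satisfy
$\sum_Dm_D(-K_X\cdot D)=2$. Hence $b_t=2-\sum_D(-K_X\cdot D)\leq1$, and the
inequality is strict if $k_t\geq3$. If $k_t\leq2$, then the fiber is reduced,
and so $b_t=0$, unless a second blowup takes place at the node created by the
first. That case is a $2$-blowup. There $B_t$ is the last exceptional curve, so
$b_t=1$ and $k_t=2$.

{\bf Step 3.} \emph{Conclusion.}

By \eqref{eq:count} and Step 2, $2\ell\leq d$, with equality if and only if
$X\to\bF_n$ consists of $2$-blowups on $s\geq0$ distinct fibers. In that case
$0<d=8-2s$, so $s\leq3$ and $\ell=4-s$. Since $-K_X$ is nef, adjunction shows
that every nonsingular rational curve on $X$ has self-intersection at least
$-2$. Applying this to the strict transform of a minimal section of $\bF_n$, we
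see that $n\leq2$, and that no center lies on the $(-2)$-curve when $n=2$.
\end{proof}

\section{\texorpdfstring{$e\geq3$}{e>=3}: Non-existence}\label{sec:nonexist}
It remains to show that a foliation with $e\geq3$ is never destabilizing. This
follows from the next inequality, which is an equality for the pencil of lines
through a point of $\bP^2$.

\begin{proposition}\label{prop:hodge}
In the setting of Section \ref{sec:graph}, we have $e\cdot\mu(\cF)\leq K_X^2$.
\end{proposition}
\begin{proof}
{\bf Step 1.} \emph{$e\leq\deg q$.}

A general point $x\in X$ has exactly $\deg q$ preimages in $Z$, and it lies on a
curve $F=F_c$ with $c$ general. By Lemma \ref{lem:C}, only finitely many
invariant curves pass through a point where $C$ is tangent to $\cF$, and we may
assume that $x$ lies on none of them. Then $F$ meets $C$ transversally, in $e$
distinct points $c_1,\dots,c_e$. The germ of $F$ at $c_i$ is the local leaf at
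$c_i$. So a nonempty open piece of the irreducible curve $\{c_i\}\times F$ lies
in $\Sigma$, and the whole curve lies in $Z$. Hence $(c_1,x),\dots,(c_e,x)$ are
$e$ distinct preimages of $x$ in $Z$.

{\bf Step 2.} \emph{$\ell\cdot\deg q\leq d$.}

By (A), \eqref{eq:Delta} and the projection formula,
\[
\ell\cdot d\cdot\deg q=\Delta^2\,(q^*C)^2\leq(\Delta\cdot q^*C)^2=d^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\mu(\cF)\geq K_X^2/2>0$, so Section \ref{sec:graph} applies.
Proposition \ref{prop:hodge} gives $e\leq2$, and so $e=2$ by Proposition
\ref{prop:ruled}. The theorem now follows from Lemma \ref{lem:fib} and
Proposition \ref{prop:count}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:can}]
Let $\nu:\widetilde X\to X$ be the minimal resolution. Then
$K_{\widetilde X}=\nu^*K_X$, so $\widetilde X$ is weak del Pezzo and
$\mu(T_{\widetilde X})=\mu(T_X)$. A saturated rank one subsheaf
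$\cF\subseteq T_X$ agrees over the nonsingular locus of $X$ with a unique
foliation $\widetilde\cF$ on $\widetilde X$, and
$\mu(\widetilde\cF)=\mu(\cF)$ by the projection formula. Theorem \ref{thm:main}
for $(\widetilde X,\widetilde\cF)$ gives the first two assertions. For the last
one, note that $X_{n,s}$ contains a $(-2)$-curve if $n=2$ or $s\geq1$.
\end{proof}

\begin{thebibliography}{BHPV04}

\bibitem[BHPV04]{BHPV}
W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven,
\emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Bea96]{Bea}
A.~Beauville, \emph{Complex algebraic surfaces}, 2nd ed., Cambridge University
Press, 1996.

\bibitem[BM16]{BM}
F.~Bogomolov and M.~McQuillan, \emph{Rational curves on foliated varieties},
in: Foliation theory in algebraic geometry, Simons Symposia, Springer, 2016,
21--51.

\bibitem[Bos01]{Bos}
J.-B.~Bost, \emph{Algebraic leaves of algebraic foliations over number fields},
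Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{93} (2001), 161--221.

\bibitem[BC22]{BC}
J.-B.~Bost and F.~Charles, \emph{Quasi-projective and formal-analytic arithmetic
surfaces}, arXiv:2206.14242.

\bibitem[CL26]{CL}
Y.-A.~Chen and C.-J.~Lai, \emph{On slope unstable Fano varieties},
arXiv:2601.18526.

\bibitem[Dol12]{Dol}
I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge
University Press, 2012.

\bibitem[Dru17]{Dru}
S.~Druel, \emph{On foliations with nef anti-canonical bundle}, Trans. Amer.
Math. Soc. \textbf{369} (2017), 7765--7787.

\bibitem[Fah89]{Fah}
R.~Fahlaoui, \emph{Stabilit\'e du fibr\'e tangent des surfaces de del Pezzo},
Math. Ann. \textbf{283} (1989), 171--176.

\bibitem[Har77]{Har}
R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[Kan21]{Kan}
A.~Kanemitsu, \emph{Fano manifolds and stability of tangent bundles}, J. Reine
Angew. Math. \textbf{774} (2021), 163--183.

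\bibitem[KST07]{KST}
S.~Kebekus, L.~Sol\'a Conde, and M.~Toma, \emph{Rationally connected foliations
after Bogomolov and McQuillan}, J. Algebraic Geom. \textbf{16} (2007), 65--81.

\bibitem[Liu25]{Liu}
H.~Liu, \emph{A Kawamata--Miyaoka type inequality for Fano varieties of
arbitrary Picard number}, arXiv:2511.13425.

\bibitem[LL23]{LL}
H.~Liu and J.~Liu, \emph{Kawamata--Miyaoka type inequality for
$\mathbb{Q}$-Fano varieties with canonical singularities}, arXiv:2308.10440.

\bibitem[Nor83]{Nor}
M.~V.~Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole
Norm. Sup. (4) \textbf{16} (1983), 305--344.

\bibitem[Pet01]{Pet}
T.~Peternell, \emph{Subsheaves in the tangent bundle: integrability, stability
and positivity}, in: School on Vanishing Theorems and Effective Results in
Algebraic Geometry, ICTP Lect. Notes \textbf{6}, 2001.

\bibitem[Ste96]{Ste}
A.~Steffens, \emph{On the stability of the tangent bundle of Fano manifolds},
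Math. Ann. \textbf{304} (1996), 635--643.

\end{thebibliography}
\end{document}
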